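# Chaotic oscillations of two oscillators with a fourth order interaction at all energies outside a discrete set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two identical anharmonic oscillators coupled by a term $cx^2y^2/2$ are considered. The system is known to be integrable for three values of the coupling. We prove that for every other value that keeps the quartic potential positive, the motion is chaotic (has positive topological entropy) at every positive energy, except possibly for a finite set of energies or a sequence tending to zero. No parameter is assumed small, and no numerical calculation is used.

---

In nonlinear optics the response of a molecule to intense light is often modelled by a pair of anharmonic oscillators [1, 2]:

$$
\begin{aligned}
\ddot x+\omega_0^2x+\alpha y+\Gamma\dot x+ax^3+b(y^3+3x^2y)+cxy^2&=f_1,\\
\ddot y+\omega_0^2y+\alpha x+\Gamma\dot y+ay^3+b(x^3+3y^2x)+cyx^2&=f_2.
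\end{aligned}\tag{1}
$$

Here $\Gamma$ is the damping and $f_1,f_2$ describe the external field. Chotorlishvili [2] showed that the isolated system ($\Gamma=f_1=f_2=0$) separates when $c=3a$, and solved it in elliptic functions. For other parameters he gave numerical indications of chaos. We consider the isolated system with $\alpha=b=0$, whose Hamiltonian is

$$
H=\tfrac12(\dot x^2+\dot y^2)+\tfrac12\omega_0^2(x^2+y^2)+\tfrac a4(x^4+y^4)+\tfrac c2x^2y^2. \tag{2}
$$

This is the square-symmetric Hamiltonian of Armbruster, Guckenheimer and Kim [3]. It separates for $c=0$ and $c=3a$, and conserves angular momentum for $c=a$. Acosta-Humánez, Alvarez-Ramírez and Stuchi [4] proved that no other value of $c$ admits a second rational or meromorphic integral in the complex phase space. Such a result does not show that any real motion is chaotic. To our knowledge, the existing proofs of real chaos work near an integrable case or near the energy of an unstable equilibrium (see [3, 5, 6]). Near a stable equilibrium the splitting of separatrices is exponentially small and hard to detect [7]. At intermediate energies there is no small parameter at all.

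The aim of this work is to prove that every non-integrable coupling produces real chaos, at all but isolated energies.

**Theorem.** *Let $a>0$, $c>-a$, $c\notin\{0,a,3a\}$, and let $\omega_0^2$ be a nonzero real number. There is a set $\mathcal E\subset(0,\infty)$, with finitely many points in each half-line $[h_0,\infty)$, $h_0>0$, such that the flow of (2) on the level $H=h$ has positive topological entropy for every $h>0$ outside $\mathcal E$.*

We follow one separatrix as the energy varies. If it is doubled for too many energies, analyticity keeps it doubled through $h=\infty$ and on into the region $\omega_0^2<0$, where this is impossible. The main difficulty is to prevent the separatrix from degenerating on the way.

The alternative between a doubled separatrix and positive entropy is classical [8]. Oliveira [9] used it for the standard map, where doubling is excluded by Ushiki's theorem on entire maps, which does not apply here. The study of fixed points in the closure of a separatrix goes back to Mather [10]. Our counting of intersections of trajectories is in the spirit of Angenent [11].

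We use two published theorems.

* Burns and Weiss [8]: if hyperbolic periodic points of a surface diffeomorphism form a cycle, and the unstable manifold of each crosses the stable manifold of the next topologically, then the entropy is positive. The construction is local near the cycle, so it applies to return maps of flows.
* Cartwright and Littlewood [12]: an orientation-preserving homeomorphism of the plane has a fixed point in every invariant continuum that does not separate the plane.

A rotation through $\pi/4$ preserves the form of (2) and replaces $\lambda=c/a$ by $(3-\lambda)/(1+\lambda)$. This exchanges $(0,1)$ with $(1,3)$, and $(3,\infty)$ with $(-1,0)$. After this rotation, if needed, and a scaling, the energy equals $1$ and the potential is

$$
V=\tfrac\kappa2r^2+\tfrac14(u^4+2\lambda u^2v^2+v^4),\qquad q=(u,v)=r(\cos\theta,\sin\theta). \tag{3}
$$

Here $\kappa=\omega_0^2/\sqrt{gh}$, with $g=a$ or $g=(a+c)/2$. There remain **case I**, $1<\lambda<3$, and **case II**, $-1<\lambda<0$. We fix $\lambda$ and let $\kappa$ run over $\mathbb R$. The region $V\le1$ is a star-shaped disc, so the energy level $M_\kappa$ is a three-sphere. It contains no equilibria.

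Put $\theta_j=j\pi/4$. In coordinates rotated through $\theta_j$ the quartic part of $V$ is $g_j(u^4+2\lambda_ju^2v^2+v^4)/4$, where

$$
(g_j,\lambda_j)=(1,\lambda)\quad(j\text{ even}),\qquad (g_j,\lambda_j)=\Big(\frac{1+\lambda}2,\frac{3-\lambda}{1+\lambda}\Big)\quad(j\text{ odd}).
$$

Each of the four lines of direction $\theta_j$ carries a periodic orbit, which we call a *mode*. The angular momentum $L=u\dot v-v\dot u$ satisfies

$$
\dot L=\tfrac14(1-\lambda)r^4\sin4\theta. \tag{4}
$$

In the rotated coordinates, direct differentiation also gives

$$
\dot\Delta_j=g_j\lambda_juvL,\qquad \Delta_j=\tfrac12(\dot u^2-\dot v^2)+\tfrac\kappa2(u^2-v^2)+\tfrac{g_j}4(u^4-v^4). \tag{5}
$$

Let $R_j$ be the reflection in the line $\theta_j$. By a *reversor* we mean one of the time-reversing symmetries

$$
\sigma_j(q,\dot q)=(R_jq,-R_j\dot q),\qquad \sigma(q,\dot q)=(-q,\dot q).
$$

The curve $\operatorname{Fix}\sigma_j\subset M_\kappa$ consists of the states with $q$ on the line $\theta_j$ and $\dot q$ perpendicular to it. The curve $\operatorname{Fix}\sigma$ is $\{q=0\}$.

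A *branch* of a hyperbolic periodic orbit $\gamma$ is a component of its unstable or stable manifold with $\gamma$ removed. Through a fixed point of a reversor $\rho$, take a $\rho$-invariant section with coordinates in which $\rho(s,y)=(s,-y)$. A branch through this point *crosses* $\operatorname{Fix}\rho$ if $y$ changes sign along its arc in the section. This does not depend on the choice of section.

**Lemma 1.** *(a) If an unstable branch $W$ of $\gamma$ shares an open piece with a stable branch $W'$, then $W=W'$, with the same germ at every point. We then call $W$ a connection. A connection that meets $\operatorname{Fix}\rho$ equals $\rho W$ and ends at $\rho\gamma$.*

*(b) Let $\gamma_\kappa$, $\kappa\in\mathbb R$, be an analytic family of $\sigma_0$-invariant hyperbolic periodic orbits, with a continuously chosen unstable branch $W_\kappa$. Suppose that each $W_\kappa$ crosses the fixed curve of some reversor. Let $Z$ be the set of $\kappa$ for which $W_\kappa$ is a connection. Then the entropy on $M_\kappa$ is positive for $\kappa\notin Z$. Either $Z$ has no accumulation point, or $Z=\mathbb R$. In the second case, either every $W_\kappa$ ends at $\gamma_\kappa$ or none does.*

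*Proof.* (a) Choose closed analytic curves in $W$ and $W'$ that meet each orbit of the branch once, transversally. Let $U$ be the set of points of the first curve along whose orbits the germs of $W$ and $W'$ coincide. It is open and nonempty. The flow maps each component of $U$ injectively, hence monotonically, into the second curve.

At fixed energy, the differential of the action $\int|\dot q|^2dt$ of the joining segment is the difference of the values of $\dot q\cdot dq$ at its ends. Both curves have finite length, so this action is bounded. Since $M_\kappa$ is compact and has no equilibria, the transit time is bounded too.

The orbit of a limit point of the component therefore reaches the second curve. The two analytic germs along it share a convergent sequence of orbits, so they coincide. Hence $U$ is the whole curve and $W=W'$. Finally, a point of $W\cap\operatorname{Fix}\rho$ lies on both stable branches $W'$ and $\rho W$, so these are equal.

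(b) Let $l$ be the arc of $W_\kappa$ at a crossing. If $\kappa\notin Z$, the analytic germs $l$ and $\rho l$ are different. If $l$ is a graph $s=F(y)$, then $F(y)-F(-y)$ changes sign. Otherwise $l$ and $\rho l$ are graphs $y=\pm F(s)$, and $F$ changes sign. In both cases $W_\kappa$ crosses a stable branch of $\rho\gamma_\kappa$ topologically. The symmetry $\rho\sigma_0$ has finite order and sends $\gamma_\kappa$ to $\rho\gamma_\kappa$. Its powers produce a cycle of crossings, and [8] applies.

Now fix $\kappa_0$ and a crossing of $W_{\kappa_0}$. For $\kappa$ near $\kappa_0$, the arc $l_\kappa(\xi)$ depends analytically on $\kappa$ and still meets $\operatorname{Fix}\rho$, because the sign change persists. Let $G(\cdot,\kappa)=0$ be its local equation. By (a), $\kappa\in Z$ if and only if $G(\rho l_\kappa(\xi),\kappa)$ vanishes identically in $\xi$. Thus $Z$ is locally the common zero set of analytic functions of $\kappa$, which gives the alternative. If $Z=\mathbb R$, then near $\kappa_0$ the branch ends at $\rho\gamma_\kappa$, and the property $\rho\gamma_\kappa=\gamma_\kappa$ is locally constant. ∎

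We begin with weak nonlinearity, $\kappa\to+\infty$. After scaling, the system is the unit isotropic oscillator perturbed by $\kappa^{-2}$ times the quartic terms. Its slow variables are

$$
s_1=\tfrac12(u^2+\dot u^2-v^2-\dot v^2),\qquad s_2=uv+\dot u\dot v,\qquad s_3=L.
$$

In the limit they lie on the unit sphere. The mean of the quartic terms over the fast phase is

$$
\tfrac3{16}+\tfrac1{16}\big(3s_1^2+3\lambda s_2^2+\lambda s_3^2\big). \tag{6}
$$

This is the Hamiltonian of an Euler top. Its saddles are $(\pm1,0,0)$ in case I and $(0,0,\pm1)$ in case II. Each separatrix is a half of a great circle that joins the two saddles and avoids $(0,\pm1,0)$.

Use the section $u=v$, $\dot v>\dot u$. By the averaging theorem [13, Ch. 4], each saddle gives a locally unique hyperbolic fixed point of the return map. Compact pieces of its branches converge to the separatrices of (6).

Let $\gamma$ be the orbit at $(1,0,0)$ in case I and at $(0,0,1)$ in case II. In case I it is the mode on the $u$-axis. In case II it is nearly a circle, and by uniqueness it is invariant under all $\sigma_j$. On our section $s_1=(\dot u^2-\dot v^2)/2$ and $s_3=u(\dot v-\dot u)$. The first changes sign along a branch in case I, and the second in case II. We obtain:

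**(A)** *For large $\kappa$, every unstable branch of $\gamma$ meets $\operatorname{Fix}\sigma_1$ in case I and $\operatorname{Fix}\sigma$ in case II. If it is a connection, it does not end at $\gamma$.*

We now turn to nonlinearity of arbitrary strength. Call an orbit *rotating* if $L>0$ for all time.

An orbit on which $L\ge0$ is either rotating or a mode. Indeed, at a zero of $L$ we have $\dot L=0$. If $q\ne0$ there, then by (4) both $q$ and $\dot q$ lie on one of the four lines. If $q=0$ and $\dot q$ has direction $\psi$, then $L$ has a zero of order five, and changes sign, unless $\sin4\psi=0$.

By (4), $L$ is monotone in each sector $\theta_j<\theta<\theta_{j+1}$, alternately increasing and decreasing. An orbit that enters a sector with $L>0$ does one of three things:

* it *passes*, reaching the ray $\theta_{j+1}$ with $L>0$;
* it *turns*, meaning that $L$ changes sign inside the sector;
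* it hits the origin from a direction strictly inside the sector.

The borderline possibilities occur only for modes. The orbit cannot remain in the sector forever with $L>0$. In that event $\int L\,dt=\int r^2d\theta<\infty$, so $L\to0$ and the limit set contains a mode, whereas no mode stays in a closed sector.

Where $L$ increases, every orbit passes. Passing and turning are open conditions. An orbit close to one that hits the origin is almost straight near the origin. It passes or turns according as it meets the line $\theta_{j+1}$ on the ray $\theta_{j+1}$ or on the opposite ray. This line defines a $\sigma$-invariant section, and the position on it is the odd coordinate. By connectedness and analyticity we get:

**(B)** *If an analytic arc of orbits of a branch, all entering a sector with $L>0$, contains both passing and turning orbits, then the branch crosses $\operatorname{Fix}\sigma$.*

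Where $L>0$ we take $\theta$ as the independent variable and put $p=\dot r$:

$$
\frac{dr}{d\theta}=-\frac{\partial L}{\partial p},\qquad \frac{dp}{d\theta}=\frac{\partial L}{\partial r},\qquad L=r\sqrt{2(1-V)-p^2}. \tag{7}
$$

The domain $S_\theta=\{r>0,\ p^2<2(1-V)\}$ is simply connected. Rotating orbits are the solutions defined for all $\theta$. The system is invariant under $(\theta,r,p)\mapsto(2\theta_j-\theta,r,-p)$, and $dr/d\theta$ is strictly increasing in $p$. Identity (5) becomes

$$
d\Delta_j=\tfrac12g_j\lambda_j\,r^4\sin2(\theta-\theta_j)\,d\theta. \tag{8}
$$

We shall meet two area-preserving linear systems in the plane that are symmetric under reflection about two successive points. Let $\begin{pmatrix}A&B\\C&D\end{pmatrix}$ be the transition matrix between these points. The next step has matrix $\begin{pmatrix}D&B\\C&A\end{pmatrix}$, and the two steps together give

$$
Q=\begin{pmatrix}2AD-1&2BD\\2AC&2AD-1\end{pmatrix}. \tag{9}
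$$

If $AD<0$, then $Q$ is hyperbolic with negative eigenvalues. Its expanding eigenvector $(z_1,z_2)$ satisfies $BDz_2=-\sqrt{ABCD}\,z_1$. For the opposite sign we have:

**(C)** *Let $AD>0$, and let $x_k$ be a fixed component of $Q^kz$. If $(-1)^kx_k\ge0$ for all $k\in\mathbb Z$, then all $x_k$ vanish.*

Indeed, $y_k=(-1)^kx_k$ satisfies $y_{k+1}-2y_k+y_{k-1}=-4ADy_k$. A nonnegative concave sequence on $\mathbb Z$ is constant, and here the constant must be zero.

**Lemma 2.** *If $\lambda_j\notin[1,3]$, the mode on the line $\theta_j$ is not a limit of rotating orbits, even if $\kappa$ varies along the sequence. In case I the mode on the $u$-axis is hyperbolic for every $\kappa$.*

*Proof.* In rotated coordinates write the mode as $u(t)$, with $u(0)=0$, $\dot u>0$ on $[0,T)$ and $\dot u(T)=0$. Transverse variations satisfy

$$
\ddot v+(\kappa+g_j\lambda_ju^2)v=0. \tag{10}
$$

This equation is symmetric about $0$ and $T$. It would have the solution $u$ if $\lambda_j$ were $1$, and the solution $\dot u$ if $\lambda_j$ were $3$.

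Let $K$ and $S$ be the solutions with initial data $(1,0)$ and $(0,1)$. For any solution $v$, the function $\ell=u\dot v-v\dot u$ satisfies $\dot\ell=g_j(1-\lambda_j)u^3v$. So if $S>0$ on $(0,T]$, then $D=\dot S(T)$ has the sign of $1-\lambda_j$. Sturm comparison with $\dot u$ now gives:

* for $\lambda_j<1$: $K,S>0$ on $(0,T]$, and $AD>0$;
* for $1<\lambda_j<3$: $K,S>0$ on $(0,T]$, and $A,B>0$, $C,D<0$;
* for $\lambda_j>3$: either $S$ has a zero in $(0,T]$, or $K$ has exactly one zero there and $A,D<0$.

The second line proves hyperbolicity.

Suppose that rotating orbits converge to the mode and that $\lambda_j\notin[1,3]$. Along a subsequence, their normalized transverse components converge to a solution $v\not\equiv0$ of (10) with $\ell\ge0$. At a common zero of $u$ and $v$, the function $\ell$ would have a zero of order five. So the numbers $v(2kT)$ are nonzero, and $\ell\ge0$ makes their signs alternate.

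By (C), $AD\le0$. Hence $S$ has a zero in $(0,T]$. By Sturm separation and symmetry, $v$ then vanishes both in $(0,T)$ and in $(T,2T)$. This contradicts $(v/u)^{\cdot}=\ell/u^2\ge0$. ∎

Call a rotating solution *circular* if $p(\theta_0)=p(\theta_1)=0$. Its radius is then even about every $\theta_j$. Let $(\eta,\zeta)=(\delta r,\delta p)$ solve the linearization of (7) along it, and let $A,B,C,D$ refer to the interval $[\theta_0,\theta_1]$. Call the orbit *disconjugate* if, for every nonzero solution, $\eta$ has at most one zero in this interval.

**Lemma 3.** *For a disconjugate circular orbit, $D$ has the sign of $-\lambda_0$ and $A$ has the sign of $-\lambda_1$. In case II the orbit $\gamma$ continues analytically to all real $\kappa$ as a hyperbolic disconjugate circular orbit.*

*Proof.* On the ray $\theta_j$ we have $\Delta_j=p^2+2V-1$, and on the ray $\theta_{j+1}$ we have $\Delta_j=-pL/r$. Let $(\eta_j,\zeta_j)$ be the solution equal to $(0,1)$ at $\theta_j$. Integrating (8) and taking the variation, we find

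$$
-\frac Lr\,\zeta_j\Big|_{\theta_{j+1}}=2g_j\lambda_j\int_{\theta_j}^{\theta_{j+1}}r^3\eta_j\sin2(\theta-\theta_j)\,d\theta. \tag{11}
$$

Since $\zeta_0(\theta_1)=D$ and $\zeta_1(\theta_2)=A$, the signs follow. Only the positivity of $\eta_j$ in the open interval was used.

In case II this gives $AD<0$ and $BC=AD-1<0$. The orbit is therefore hyperbolic. Since $C\ne0$, it continues uniquely and analytically in $\kappa$ by the implicit function theorem.

For large $\kappa$ the orbit $\gamma$ is disconjugate, because $\eta''+4\eta=0$ for the linear oscillator. Suppose that its continuation as a disconjugate orbit stops at a finite $\kappa_0$. By Lemma 2 the orbits cannot approach a mode, so a subsequence converges to a circular orbit. For the limit, $\eta_0$ and $\eta_1$ are still positive in the open intervals. Then (11) gives $BC<0$. In particular $B\neq0$, so the limit is disconjugate and the family continues past $\kappa_0$. ∎

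The orbit $\gamma=\gamma_\kappa$ is now defined for all $\kappa$ in both cases. To describe its branch we need two more notions.

First, define signs of period four by $(\varepsilon_0,\varepsilon_1,\varepsilon_2,\varepsilon_3)=(-1,-1,1,1)$. A rotating solution is *admissible* if

$$
\varepsilon_j\,p(\theta_j)\ge0\quad\text{for all }j. \tag{12}
$$

Second, if $p(\theta_j)\ne0$, consider the difference between the solution and its mirror image:

$$
\delta r=r(\theta_j+s)-r(\theta_j-s),\qquad \delta p=p(\theta_j+s)+p(\theta_j-s).
$$

This vector never vanishes. Write it as $p(\theta_j)\varrho\,(\sin\varphi,\cos\varphi)$, with $\varrho>0$ and $\varphi(0)=0$, and put $N_j=\varphi(\pi/2)$. The number $N_j$ depends continuously on the solution. Since $dr/d\theta$ increases with $p$, the angle $\varphi$ crosses multiples of $\pi$ only upwards, so it counts the zeros of $\delta r$.

If the inequalities (12) are strict, then $\cos N_j<0$. In that case the condition

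$$
\pi/2<N_j<3\pi/2 \tag{13}
$$

says exactly that $\delta r$ has at most one zero in $(0,\pi/2]$.

**Lemma 4.** *There are an unstable branch $W$ of $\gamma$, continuous in $\kappa$, and a number $m>1$ such that the orbits of $W$ begin as an analytic family of solutions $(r_\xi,p_\xi)$, $\xi>0$, of (7) with*

$$
r_{m\xi}(\theta)=r_\xi(\theta+\pi). \tag{14}
$$

*For each $j$ and all sufficiently small $\xi$, the solution is defined up to $\theta_j$ and $\varepsilon_jp_\xi(\theta_j)>0$. For small $\xi$, (13) holds with $j=0,1$.*

*No stable branch of $\gamma$ contains an admissible orbit. In case II the same holds for every disconjugate circular orbit.*

*Proof.* In case II we have $A,C<0<B,D$. The expanding solution therefore has $\eta\zeta<0$ at $\theta_0$. Then $\zeta(\theta_1)=C\eta(\theta_0)+D\zeta(\theta_0)$ has the sign of $\zeta(\theta_0)$, and all signs reverse after a quarter turn. We choose the branch with $\zeta(\theta_0)<0$.

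As $\xi\to0$, the normalized difference $(\delta r,\delta p)$ tends to $(\eta_j,\zeta_j)$. By disconjugacy, $\eta_j$ has at most one zero in $(\theta_j,\theta_{j+2}]$. Also $\zeta_j(\theta_{j+2})=2AD-1<0$. This gives (13).

The stable branches are mirror images of the unstable ones. On them $p(\theta_0)p(\theta_1)<0$ near the orbit, contrary to (12). This reasoning applies to any disconjugate circular orbit.

In case I let $v_+$ be the expanding solution of (10), so that $v_+(t+2T)=-mv_+(t)$. Since $BD<0$, we may take $v_+(0)=-1$ and $\dot v_+(0)<0$. Then $v_+<0$ on $[0,T]$. No nonzero solution has two zeros in $[T,2T]$, so $v_+$ has exactly one zero $t_1$ in $(T,2T)$. The function $\ell$ is positive at $0$ and $2T$, increases up to $t_1$, and then decreases. Hence $\ell>0$ everywhere.

We choose the branch with orbits $(u,\xi v_+)+O(\xi^2)$. Near $\gamma$ it has $L>0$. It crosses the ray $\theta_0$ near $t_1$, where $\dot u<0$. It crosses the rays $\theta_1,\theta_2,\theta_3$ near $2T$, where $\dot u<0$ and $\dot v_+>0$. This gives the signs $\varepsilon_j$. By reflection, one stable branch has $L<0$ near $\gamma$ and the other has $p(\theta_0)>0$.

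To check (13) for $j=0$, stretch $v$ by the factor $1/\xi$. The two arcs being compared tend in $C^1$ to $(u,v_+)|_{[t_1,2T]}$ and $(u,-v_+)|_{[0,t_1]}$. These leave their common initial point in different directions and end at different points. Their other intersections correspond to zeros in $[T,2T]$ of the nonzero solution $v_+(t)+v_+(2T-t)$. There is at most one such zero, and it is simple.

For $j=1$, note that $r/\xi$ tends to $m/\sin\theta$ on $(0,\pi)$ and to $1/|\sin\theta|$ on $(-\pi,0)$. The convergence is $C^1$ on compact subsets, and $r/\xi$ is uniformly large near $\theta=0$. So $\delta r$ has exactly one zero in $(0,\pi/2]$, close to the root of $\tan(s-\pi/4)=1/m$.

In both cases $W$ is invariant under $(q,\dot q)\mapsto(-q,-\dot q)$, and the half-turn map expands its local arc on the ray $\theta=0$. We take for $\xi$ a linearizing coordinate on this arc and extend the family by (14). ∎

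The next statement shows that the separatrix cannot degenerate.

**Lemma 5.** *For every real $\kappa$, the branch $W$ crosses the fixed curve of some reversor.*

*Proof.* Suppose that it crosses none.

*Step 1: all orbits of $W$ are admissible.* Let $(0,\xi_j)$ be the largest interval of parameters whose solutions are defined up to $\theta_j$. The numbers $\xi_j\in(0,\infty]$ do not increase with $j$, and $\xi_{j+4}=\xi_j/m$. On $(0,\xi_j)$ we have $\varepsilon_jp_\xi(\theta_j)\ge0$, since a change of sign would be a crossing of $\operatorname{Fix}\sigma_j$. By (B), none of these orbits turns in the sector $(\theta_j,\theta_{j+1})$.

Assume that $\xi_{j+1}<\xi_j$. Then $L$ decreases in this sector, and the orbit $\xi=\xi_{j+1}$ hits the origin. In the next sector $L$ increases, so $\xi_{j+2}=\xi_{j+1}$.

Orbits with slightly smaller $\xi$ go past the origin almost in a straight line. They cross the rays $\theta_{j+1}$ and $\theta_{j+2}$ with $p<0$. Therefore $\varepsilon_{j+1}=\varepsilon_{j+2}=-1$, that is, $j\equiv3\pmod4$. A strict decrease is thus possible only for these $j$, and consequently $\xi_{j+4}=\xi_{j+1}$.

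The same orbits then enter the opposite sector $(\theta_{j+4},\theta_{j+5})$. There they follow the limiting orbit, on which $L$ becomes negative just after the origin. So they turn, which we have excluded. Hence all $\xi_j$ are equal, and therefore infinite.

*Step 2: periodic solutions.* If an admissible solution has $p(\theta_j)=0$, then $r$ is even about $\theta_j$. So $p(\theta_{j+2})=-p(\theta_{j-2})$, and by (12) both vanish. The solution is then $\pi$-periodic. On $W$, therefore, the inequalities (12) are strict. By continuity, (13) holds for all $\xi>0$ and $j=0,1$.

On the other hand, no $\pi$-periodic solution has $p(\theta_j)\ne0$ and $\pi/2\le N_j\le3\pi/2$. For such a solution $\delta r(\pi/2)=0$, so $N_j=\pi$ and $\delta r$ has a constant sign on $(0,\pi/2)$. But $\Delta_j$ is $\pi$-periodic and $\lambda_j\ne0$, so (8) gives the contradiction

$$
\int_0^{\pi/2}\big[r^4(\theta_j+s)-r^4(\theta_j-s)\big]\sin2s\,ds=0.
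$$

*Step 3: the limit $\xi\to\infty$.* A limit of admissible orbits is admissible or a mode. Let $\gamma'$ be a hyperbolic orbit with no admissible orbit in its stable branches. Points of admissible orbits close enough to $\gamma'$ must lie on its local unstable manifold. Otherwise their backward orbits would accumulate at a point of a stable branch.

It follows that the segments $0\le\theta\le\pi$ of our solutions cannot approach such a $\gamma'$ as $\xi\to\infty$. For they would lie on its local unstable manifold, so that $\gamma'=\gamma$, and that part of $W$ corresponds to bounded $\xi$.

These segments cannot approach any mode. Lemma 2 leaves only the two axes in case I. The $u$-axis has just been excluded. A rotating orbit close to the mode on the $v$-axis crosses the ray $\theta_1$ with $p>0$, contrary to (12).

So $L$ is bounded away from zero on these segments for large $\xi$. The set $X_\theta$ of limit points of $(r_\xi(\theta),p_\xi(\theta))$ as $\xi\to\infty$ is then a continuum in $S_\theta$. These continua are carried into one another by (7), and $X_{\theta+\pi}=X_\theta$.

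We claim that (12) is strict for all solutions through $X_0$. Otherwise one of them is $\pi$-periodic. By Step 2 and the continuity of $N_0$ and $N_1$, it is circular.

Take solutions of $W$ converging to this circular orbit. Their differences with their mirror images about $\theta_0$, divided by $2p(\theta_0)$, converge to $(\eta_0,\zeta_0)$. By (12), $(-1)^k\zeta_0(\theta_{2k})\ge0$ for all $k$. Hence $AD\le0$ by (C).

By (13), $\eta_0$ has at most one zero in $(0,\pi/2]$. A zero in $(0,\pi/4]$ would give a second one, by reflection about $\theta_1$ and Sturm separation. So the orbit is disconjugate. In case I, Lemma 3 gives $AD>0$, a contradiction. In case II, Lemmas 3 and 4 show that it is one of the orbits $\gamma'$ excluded above. The claim is proved.

*Step 4: a fixed point.* Let $\hat X_\theta$ be the union of $X_\theta$ and the bounded components of its complement. The sets $S_\theta$ and $S_{\theta_j}\cap\{\varepsilon_jp>0\}$ are simply connected, so they contain $\hat X_\theta$ and $\hat X_{\theta_j}$ respectively.

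Cut off the vector field (7), $\pi$-periodically in $\theta$, near the boundary of $S_\theta$ and away from $\hat X_\theta$. Its transition maps become orientation-preserving homeomorphisms of the plane. They carry $X_0$ to $X_\theta$, and hence $\hat X_0$ to $\hat X_\theta$. Thus every solution through $\hat X_0$ is a true solution of (7) and satisfies (12) strictly.

Consequently $\cos N_0<0$ on the connected set $\hat X_0$, and (13) for $j=0$ extends from $X_0$ to $\hat X_0$. By [12], the half-turn map has a fixed point in $\hat X_0$. This contradicts Step 2. ∎

It remains to examine the other end of the parameter line.

**Lemma 6.** *There are negative values of $\kappa$ for which $W$ is not a connection ending at an orbit different from $\gamma$.*

*Proof.* For $\kappa<0$ rescale so that the quadratic part of $V$ is $-r^2/2$. The energy becomes $h=\kappa^{-2}$. Suppose that $W$ is such a connection for all small $h>0$.

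*Case I.* By Lemmas 1 and 5, $W$ ends at the mode on the $v$-axis. It does not meet $\operatorname{Fix}\sigma$, since $\sigma\gamma=\gamma$. No orbit of $W$ hits the origin, so by connectedness all of them pass every sector and are rotating.

On the ray $\theta=\pi/2$ write $q=(0,r)$ and $\dot q=(-w,p)$, with $w>0$. The inequalities

$$
|p-r|\le w/4,\qquad |p+r|\le2w \tag{15}
$$

are strict for small $\xi$. They fail for $\xi=m^k$ with $k$ large, because then $w\to0$ while $(r,p)$ stays away from zero. Let $\xi_*$ be the first parameter at which an equality occurs.

The energy relation is $w^2+(p+r)(p-r)=2h-r^4/2$. Together with (15) it shows that, for $\xi\le\xi_*$ and small $h$, we have $r,p,w=O(\sqrt h)$ and $w\ge\sqrt h$. Since $p+r>p-r$, at $\xi_*$ either $p+r=2w$ or $p-r=\pm w/4$.

Count time from this point of the orbit $\xi_*$. Near the origin $\ddot q=q+O(r^3)$. Let $\psi$ be the direction of $q(0)\pm\dot q(0)$. Fix a small $\delta>0$, and define $t$ by $\frac12|q(0)\pm\dot q(0)|e^t=\delta$. Variation of constants and (4) give, as $h\to0$,

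$$
\begin{aligned}
q(\pm t)&=\delta(\cos\psi,\sin\psi)+O(\delta^3)+o(1),\\
L(\pm t)&=\pm\tfrac1{16}(1-\lambda)\delta^4\big(\sin4\psi+O(\delta^2)\big)+o(1).
\end{aligned}\tag{16}
$$

If $p+r=2w$, the forward direction is $(-1,2)$, and (16) gives $L<0$. If $p-r=w/4$, the backward direction is $(4,-1)$, and again $L<0$. Both are impossible.

So $p-r=-w/4$, and the backward direction is $(4,1)$. By (14), the state at $\theta=-\pi/2$ is the opposite of the state with parameter $\xi_*/m$ at $\theta=\pi/2$. Thus $\Delta_1=O(h)$ at both points, and (8) gives

$$
\int_{-\pi/2}^{\pi/2}r^4\cos2\theta\,d\theta=O(h). \tag{17}
$$

On the two sectors $\pi/4\le|\theta|\le\pi/2$, the function $L$ is largest at $\theta=\pm\pi/2$, where it is $O(h)$. Since $d(L^2)=\frac12(1-\lambda)r^6\sin4\theta\,d\theta$, the integral of $r^6|\sin4\theta|$ over these sectors is $O(h^2)$. As $r$ is bounded, their contribution to (17) tends to zero.

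For $|\theta|\le\pi/4$ the integrand in (17) is nonnegative, and $r^4d\theta=r^2L\,dt$. During the backward motion (16) we have $u>0$, so this motion belongs to the interval $|\theta|<\pi/2$. It contains a time interval of fixed length on which $r$, $L$ and $\cos2\theta$ have positive lower bounds independent of $h$. This contradicts (17).

*Case II.* Now $W$ ends at the orbit $\bar\gamma=\sigma\gamma$, which is $\gamma$ traversed backwards. It does not meet $\operatorname{Fix}\sigma_0$. The two annuli $W$ and $\sigma_0W$, together with $\gamma$ and $\bar\gamma$, form an embedded invariant topological torus. It divides the three-sphere into two invariant domains and is the boundary of each.

The arc $\{v=\dot u=0,\ u\ge0,\ \dot v\ge0\}$ of $\operatorname{Fix}\sigma_0$ joins the modes on the two axes. It meets the torus only at one point of $\gamma$. There it passes from one side to the other, because in the section $\theta=0$ the arcs of $W$ and $\sigma_0W$ leave that point on opposite sides of the line $p=0$. So the two modes lie in different domains. We obtain a contradiction by finding an orbit that joins them.

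Put $\beta=-\lambda>0$. Start at $u=v=s$, with $\dot v=-\dot u>0$ determined by the energy, and let $0<s\le s_0<1$. As long as $0<u\le s$,

$$
\ddot u=(1+\beta v^2-u^2)u>0.
$$

So either $u$ reaches zero with $\dot u<0$, or $\dot u$ first reaches zero with $u>0$, or $(u,\dot u)\to0$ as $t\to\infty$. The first two possibilities are open in $s$. For fixed $h$, the first occurs when $s$ is small.

We show that the first does not occur for $s=s_0$ and $h=s_0^5$, if $s_0$ is small. The function $E=\dot u^2/2-u^2/2+u^4/4$ satisfies

$$
E(0)=\tfrac h2+\tfrac\beta4s_0^4,\qquad \dot E=\beta v^2u\dot u.
$$

If $u$ decreases to zero at a time $t_*$, then $E(t_*)>0$, and so

$$
\beta s_0^{-4}\int_0^{t_*}v^2u|\dot u|\,dt<\tfrac{s_0}2+\tfrac\beta4.
$$

As $s_0\to0$, the solution $(u,v)/s_0$ tends to $(e^{-t},e^t)$ in $C^1$ on bounded intervals. Hence $t_*\to\infty$ and $s_0^{-4}v^2u|\dot u|\to1$, so the left side tends to infinity. This is impossible.

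By connectedness, the third possibility occurs for some $s\le s_0$. That orbit tends to the mode on the $v$-axis. It starts on $\operatorname{Fix}\sigma_1$, so in the past it tends to the mode on the $u$-axis. This is the required contradiction. ∎

*Proof of the theorem.* By Lemmas 2–5, the family $W_\kappa$ satisfies the hypotheses of Lemma 1(b). Suppose that $Z=\mathbb R$. By (A), the connection does not end at $\gamma_\kappa$ for large $\kappa$, and hence it does not for any $\kappa$. This contradicts Lemma 6.

Therefore $Z$ has no accumulation point in $\mathbb R$, and the entropy is positive for every $\kappa\notin Z$. The half-line $h\ge h_0$ corresponds to a bounded interval of values of $\kappa=\omega_0^2/\sqrt{gh}$, which contains only finitely many points of $Z$. ∎

By Katok's theorem [14], each level with $h\notin\mathcal E$ contains a transversal homoclinic orbit and a horseshoe. Such a level has no nonconstant real-analytic first integral [15]. This applies to all sufficiently high energies, and also to energies arbitrarily close to zero. Horseshoes are structurally stable, so on each such level the chaos persists in the undamped system (1) for all sufficiently small constant $\alpha,b,f_1,f_2$.

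The absence of damping is essential. For $\Gamma>0$ and a constant real field, the total energy of (1), including the potential of the field, decreases at the rate $\Gamma(\dot x^2+\dot y^2)$. Every bounded motion then approaches the set of equilibria, and irregular oscillations can only be transient.

The proof does not decide whether $\mathcal E$ is empty. It also does not cover $\omega_0=0$, or values of $\alpha$ and $b$ that are not small. For the Hamiltonian (2) with $\omega_0^2\ne0$ and a positive quartic part, the alternative is complete: either $c\in\{0,a,3a\}$ and the system is integrable, or it has chaotic oscillations at all positive energies outside a discrete set.

**References**

1. N. I. Zheludev, Usp. Fiz. Nauk **157**, no. 4 (1989) (in Russian).
2. L. Chotorlishvili, "Chaotic oscillations in nonlinear system of interacting oscillators with the interaction of the fourth order", arXiv preprint (February 2004).
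3. D. Armbruster, J. Guckenheimer, S. Kim, "Chaotic dynamics in systems with square symmetry", Phys. Lett. A **140** (1989), 416.
4. P. Acosta-Humánez, M. Alvarez-Ramírez, T. J. Stuchi, "Non-integrability of the Armbruster–Guckenheimer–Kim quartic Hamiltonian through Morales–Ramis theory", arXiv:1710.00227.
5. M. Berti, P. Bolle, "Variational construction of homoclinics and chaos in presence of a saddle-saddle equilibrium", arXiv:math/0009177.
6. N. V. de Paulo, P. A. S. Salomão, "On the multiplicity of periodic orbits and homoclinics near critical energy levels of Hamiltonian systems in $\mathbb R^4$", arXiv:1712.04720.
7. V. G. Gelfreich, V. F. Lazutkin, "Splitting of separatrices: perturbation theory and exponential smallness", Russian Math. Surveys **56** (2001), 499.
8. K. Burns, H. Weiss, "A geometric criterion for positive topological entropy", Comm. Math. Phys. **172** (1995), 95.
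9. F. Oliveira, "Positive topological entropy for the Standard Map", arXiv:2404.02209.
10. J. N. Mather, "Invariant subsets for area preserving homeomorphisms of surfaces", Adv. Math. Suppl. Stud. **7B** (1981), 531.
11. S. B. Angenent, "Curve shortening and the topology of closed geodesics on surfaces", Ann. of Math. **162** (2005), 1187.
12. M. L. Cartwright, J. E. Littlewood, "Some fixed point theorems", Ann. of Math. **54** (1951), 1.
13. J. Guckenheimer, P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields*, Springer, New York, 1983.
14. A. Katok, "Lyapunov exponents, entropy and periodic orbits for diffeomorphisms", Publ. Math. IHÉS **51** (1980), 137.
15. J. Moser, *Stable and Random Motions in Dynamical Systems*, Princeton University Press, 1973.
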